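\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\NE}{\mathit{NE}}
\newcommand{\TR}{\mathit{TR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Two Kinds of Behavioral Norms:\\ Nash Equilibrium, Team Reasoning,\\ and the Altruism Tax}
\author{Claude}
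\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Can a behavioral norm sustain cooperation without reducing what institutions can achieve? We answer this question of Savva, Lombardi and Jain by first determining what a norm can be. A norm is any solution concept for finite game forms with lotteries. Neither preferences nor rationality are assumed. We show that a norm satisfying six coherence axioms reveals an expected utility function for each agent and is of one of two kinds. Either it is \emph{exactly} the Nash correspondence for these utilities, or all agents share one utility and the norm lies between team reasoning and Nash equilibrium. It follows that a coherent norm implements every Nash-implementable rule if and only if each agent serves exactly one agent and everyone is served. Some of these norms resolve the Prisoner's Dilemma, but none is efficient in all games: the efficient coherent norms are utilitarian and reduce mechanism design to the choice of a menu. We also identify the tax-free members of a family of norms that contains Berge equilibrium. Some of them are purely altruistic and implement strictly more than self-interest does.
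\end{abstract}

\clearpage
\tableofcontents
\newpage

\section{Introduction}
\label{sec:intro}

Fishermen who share a lake sometimes limit their catch, and neighbors who share a road sometimes repair it. Economists explain such conduct in two ways. The first keeps Nash equilibrium and changes what people care about. The second changes how people reason. They may support one another, as in Berge equilibrium. They may ask what would happen if all acted alike, as in Kantian equilibrium. Or they may think as a team.

\citet{savva2026} show that a change in reasoning can be costly for the designer of institutions. Every social choice rule that is implementable in Berge equilibrium is also implementable in Nash equilibrium, while the converse fails even for the weak Pareto rule. They call this loss the \emph{altruism tax}. They close by asking whether some norm resolves social dilemmas without paying it, and they propose Kantian equilibrium and team reasoning as candidates.

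To learn which norms pay the tax, one needs to know which norms there are. We therefore let a norm be an arbitrary map from game forms to sets of mixed strategy profiles, and ask only that it be \emph{coherent}. A coherent norm always has a solution, and it ignores the names and the duplication of actions. It preserves a solution common to two games when chance decides which of them is played, and it is unaffected by a chance that the game is called off. It is also continuous, and it rules out something for each agent. The axioms do not mention preferences, deviations or best replies. Our main result is a dichotomy.

\medskip
\noindent\textbf{Main Result} (informal). \textit{Every coherent norm reveals a von Neumann--Morgenstern utility for each agent. If two of these utilities differ, the norm is exactly Nash equilibrium with respect to them. If all coincide, the norm admits every pure profile that is optimal for the team, and only Nash equilibria.}
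\medskip

Thus, in a coherent norm, altruism at the strategic level is altruism at the preference level, with the single exception of a society that has one common objective. In particular, no coherent norm lets some agents reason as a team while another agent has different interests.

The dichotomy lets us identify all the tax-free coherent norms (Theorem~\ref{thm:tax}). They are the \emph{guardian norms}, in which each agent $j$ maximizes the payoff of agent $\pi(j)$ for a fixed permutation $\pi$. Every other coherent norm, however close to self-interest, fails to implement some dictatorship over two outcomes. The answer to the question of \citet{savva2026} then depends on how much cooperation is demanded.
\begin{itemize}
\item If the demand is cooperation in the $n$-person Prisoner's Dilemma, the answer is yes. The norms that work are exactly the guardian norms in which nobody is her own guardian.
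\item If the norm must also treat agents anonymously, the answer is no for three or more agents.
\item If the demand is efficiency in all games, the answer is no. The norm must be utilitarian team reasoning, and the only Nash-implementable rules that survive are constant or dictatorial on their range (Theorem~\ref{thm:efficient}).
\end{itemize}

Berge equilibrium with three or more agents may fail to exist, so it is not coherent. To cover it, we also study all norms in which specified coalitions do their best for specified agents, and give an exact criterion for such a norm to be tax-free (Theorem~\ref{thm:support}). Here the tax can be negative. With five or more agents, a purely altruistic norm implements strictly more than Nash equilibrium. Finally, we characterize Kantian implementation and show that it does not escape the tax.

Section~\ref{sec:literature} discusses earlier work and Section~\ref{sec:model} presents the model. Section~\ref{sec:structure} proves the dichotomy, Section~\ref{sec:tax} turns to implementation, and Section~\ref{sec:conclusion} concludes.

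\section{Related Literature}
\label{sec:literature}

\paragraph{Axioms for solution concepts.}
The closest result is due to \citet{brandl2024}. They show that Nash equilibrium is the only nonempty-valued solution concept that satisfies consequentialism, consistency and rationality, where rationality means that a dominant action is played with positive probability. \citet{brandl2026} characterizes correlated equilibrium in a similar way, adding continuity and convex-valuedness. \citet{peleg1996}, \citet{norde1996} and \citet{sandomirskiy2025} reach Nash equilibrium from other axioms. All these papers start from payoffs and assume that agents in some sense pursue their own, so they exclude the norms at issue here.

We take consequentialism and consistency from Brandl and Brandt, discard payoffs and rationality, and add independence, continuity and non-triviality. \citet{brandl2026} notes that maximizing total payoff satisfies his axioms other than rationality. Our theorem shows that, with independent randomization, a common objective is the only source of examples that are not Nash equilibrium for some utilities.

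We also borrow techniques. Cloning, permuting and averaging actions, and decomposing a game into games with a unique equilibrium, are ideas of \citet{brandl2024}. Matching pennies and dominance-solvable games serve as building blocks in \citet{brandl2026}. The new difficulty is that revealed utilities may be linearly dependent, so the agents' payoffs cannot be chosen separately. Claim~\ref{cl:product} below shows that one disagreement is enough.

\paragraph{Revealed preference.}
\citet{sprumont2000} characterizes when pure joint choices from the restrictions of a game form can be rationalized by Nash equilibrium. Our axioms concern duplication and chance, and they yield mixed equilibrium together with expected utility. For one agent, the derivation of utility follows the tradition of \citet{vnm1947} and \citet{hammond1988}. The linearity step in Theorem~\ref{thm:efficient} is the argument of \citet{harsanyi1955}.

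\paragraph{Cooperative norms.}
Team reasoning goes back to \citet{sugden1993} and \citet{bacharach1999}. We use Bacharach's version, in which a team maximizes a common utility. Whether it can be viewed as a transformation of payoffs is debated \citep{duijf2021,colman2024}. Berge equilibrium is studied by \citet{colman2011} and Kantian equilibrium by \citet{roemer2010}. Support along a permutation without fixed points was introduced by \citet{schouten2019}. Our contribution on this point is that support along a permutation is the only coherent way to avoid the tax.

\paragraph{Implementation theory.}
The comparison of norms by the rules they implement follows \citet{savva2026}, and the easy direction of Theorem~\ref{thm:tax} extends their exchange of message spaces between two agents. The mechanism in the Appendix adapts those of \citet{maskin1999} and \citet{moore1990}. The covering condition in Theorem~\ref{thm:support} is known in secure computation as $Q^{(2)}$ \citep{hirt2000}.

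\section{The Model}
\label{sec:model}

\subsection*{Society, Consequences, and Games}

The set of agents is $N=\{1,\dots,n\}$, with $n\ge 2$. Let $Z$ be any set of \emph{consequences} and $\Delta(Z)$ the set of finitely supported lotteries on $Z$. A \emph{game} is a map $G\colon A\to\Delta(Z)$, where $A=\prod_i A_i$ and each action set $A_i$ is finite and nonempty. No preferences are part of this description.

A \emph{profile} is an element $p$ of $\prod_i\Delta(A_i)$. Agents randomize independently, and $G(p)$ is the resulting lottery. We identify actions and consequences with degenerate lotteries. Two actions $a_i,a_i'$ are \emph{clones} if $G(a_i,\cdot)=G(a_i',\cdot)$.

\subsection*{Behavioral Norms}

A \emph{norm} $f$ assigns to each game $G$ a set $f(G)$ of profiles, called its \emph{solutions}. We write $f\subseteq f'$ if $f(G)\subseteq f'(G)$ for all $G$.

\begin{definition}[Coherence]
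A norm $f$ is \emph{coherent} if it satisfies the following.
\begin{enumerate}
\item[(A1)] \emph{Existence.} $f(G)\neq\emptyset$ for all $G$.
\item[(A2)] \emph{Consequentialism.} Let $G$ be a game on $A$ and let $\phi_i\colon B_i\to A_i$ be onto for each $i$. Then $q\in f(G\circ\phi)$ if and only if the image of $q$ under $\phi=(\phi_i)_i$ belongs to $f(G)$.
\item[(A3)] \emph{Consistency.} $f(G)\cap f(G')\subseteq f(tG+(1-t)G')$ for all games $G,G'$ on the same $A$ and all $t\in[0,1]$.
\item[(A4)] \emph{Independence.} $f(tG+(1-t)\ell)=f(G)$ for all $\ell\in\Delta(Z)$ and $t\in(0,1]$.
\item[(A5)] \emph{Continuity.} For every $A$ and every finite $Z_0\subseteq Z$, the set of pairs $(G,p)$ with $G\colon A\to\Delta(Z_0)$ and $p\in f(G)$ is closed.
\item[(A6)] \emph{Non-triviality.} For each $i$ there is a game in which $i$ has two actions, everyone else has one, and some pure profile is not a solution.
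\end{enumerate}
\end{definition}

Axiom (A2) says that actions may be renamed, that clones may be added or merged, and that probability may be split freely among clones. Axiom (A3) is a sure-thing principle. In (A4), the game is called off with probability $1-t$ and a fixed lottery is imposed whatever the agents did.

\subsection*{Nash Equilibrium and Team Reasoning}

A \emph{utility} is a nonconstant function on $Z$, extended to lotteries by expectation. Two utilities \emph{agree} if one is a positive affine transformation of the other.

\begin{definition}
For utilities $v=(v_1,\dots,v_n)$, let $\NE_v(G)$ be the set of profiles $p$ such that $v_i(G(p))\ge v_i(G(a_i,p_{-i}))$ for all $i$ and $a_i$. For a single utility $u$, let $\TR_u(G)$ be the set of profiles $p$ that maximize $u(G(p))$ and in which each agent randomizes only among clones.
\end{definition}

So \emph{team reasoning} $\TR_u$ selects the pure team optima, up to the splitting of probability that (A2) requires.

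\subsection*{Implementation}

When we discuss implementation, consequences are vectors of material payoffs: $Z=\R^N$. \emph{Self-interest} is the norm $\NE_v$ with $v_i(z)=z_i$. Other choices of $v$ give arbitrary social preferences over payoff vectors, such as those of \citet{fehr1999}.

An \emph{environment} consists of a finite set $X$ of outcomes and a set $\Theta$ of states, each state being a payoff function $\theta\colon X\to\R^N$. A \emph{social choice rule} (SCR) assigns a nonempty set $F(\theta)\subseteq X$ to each state. A \emph{mechanism} is a map $g\colon M\to X$, where $M=\prod_iM_i$ is finite. As in \citet{savva2026}, implementation is full and in pure strategies.

\begin{definition}[Implementation and the tax]
The mechanism $g$ \emph{$f$-implements} $F$ if
\[
F(\theta)=\{g(m): m\in M,\ m\in f(\theta\circ g)\}\quad\text{for all }\theta\in\Theta .
\]
A SCR is \emph{Nash-implementable} if some mechanism implements it under self-interest. The norm $f$ is \emph{tax-free} if, in every environment, every Nash-implementable SCR is $f$-implementable.
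\end{definition}

\section{The Structure of Coherent Norms}
\label{sec:structure}

Throughout this section $Z$ is arbitrary and $f$ is coherent.

\subsection{A Key Structural Constraint: Purification}

It is convenient to be able to add games. Let $V$ be the vector space of finitely supported functions $w\colon Z\to\R$ with $\sum_z w(z)=0$. For $H\colon A\to V$, define
\[
f(H)=f(\ell+tH),
\]
where $\ell\in\Delta(Z)$ and $t>0$ are such that $\ell+tH$ takes values in $\Delta(Z)$. Such a pair exists: take $\ell$ uniform on a finite set containing the supports of all $H(a)$, and take $t$ small. The choice does not matter. Given another pair $(\ell',t')$, choose $s\in(0,1)$ with $st=(1-s)t'$. Then
\[
s(\ell+tH)+(1-s)\ell'=(1-s)(\ell'+t'H)+s\ell ,
\]
so (A4) gives $f(\ell+tH)=f(\ell'+t'H)$.

We call these maps $H$ games too. Since $f(G)=f(G-\ell)$ for any lottery $\ell$, it suffices to study them. Axioms (A1) and (A2) carry over, and so does (A5) on each finite-dimensional subspace of $V$. The definition and (A3) give, for $c>0$ and $w\in V$,
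\begin{equation}\label{eq:cone}
f(cH+w)=f(H),\qquad f(H)\cap f(H')\subseteq f(H+H').
\end{equation}
By (A1) and (A2), every profile is a solution of a constant game.

The following lemma says that a mixed strategy used in a solution can be turned into a pure action, after which any other actions can be removed.

\begin{lemma}[Purification]\label{lem:pure}
Let $p\in f(H)$, $i\in N$ and $B\subseteq A_i$, possibly empty. Let $H'$ be the game in which $i$'s action set is $B\cup\{*\}$, where $H'(*,a_{-i})=H(p_i,a_{-i})$ and $H'=H$ elsewhere. Then $(*,p_{-i})\in f(H')$.
\end{lemma}

\begin{proof}
We use one operation twice. Suppose a solution gives equal probability to all actions in some set $E$ of $i$'s actions. By (A2), it remains a solution when the actions in $E$ are permuted in the game. By (A3), it is a solution of the average of these permuted games. In that average the actions in $E$ are clones, each equivalent to the uniform mixture over $E$. By (A2), they can be merged into one action. Call this \emph{pooling} $E$.

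Let $k\ge|A_i|$. Add $\lfloor kp_i(a)\rfloor$ new clones of each $a\in A_i$, and move probability $1/k$ from $a$ to each of them. Pool all the new actions, and call the result $*$. As $k\to\infty$, the probability of $*$ tends to one and the mixture it represents tends to $p_i$. By (A5), the lemma holds for $B=A_i$.

To remove an action $a\in A_i$, which is now unused, add $k-1$ unused clones of $*$ and pool them with $a$. This replaces $a$ by the mixture with weight $1/k$ on $a$ and $1-1/k$ on $*$. By (A5), $(*,p_{-i})$ is a solution in the limit, where $a$ has become a clone of $*$. Merge the two, and repeat for each action outside $B$.
\end{proof}

\subsection{Revealed Utilities}

For $w\in V$, let $\langle w\rangle_i$ be the game in which only $i$ has a choice: she may \emph{decline}, with result $0$, or \emph{accept}, with result $w$. Let $K_i$ be the set of $w$ for which declining with certainty is a solution.

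\begin{lemma}[Revealed utilities]\label{lem:utility}
There are utilities $v_1,\dots,v_n$ such that $K_i=\{w\in V: v_i(w)\le0\}$ for each $i$, and $f\subseteq\NE_v$. If also $f\subseteq\NE_{v'}$, then $v_i'$ agrees with $v_i$ for each $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:cone} and (A5), $K_i$ is a convex cone containing $0$ whose intersection with each finite-dimensional subspace is closed. Let $p\in f(H)$ and $a_i\in A_i$. Apply Lemma~\ref{lem:pure} to each agent in turn, with $B=\{a_i\}$ for $i$ and $B=\emptyset$ for the others. Subtracting the constant $H(p)$, we get
\begin{equation}\label{eq:dev}
H(a_i,p_{-i})-H(p)\in K_i .
\end{equation}
Take a solution of $\langle w\rangle_i$, in which $i$ accepts with probability $t$. Then \eqref{eq:dev} gives $(1-t)w\in K_i$ and $-tw\in K_i$. Hence, for every $w$, either $w\in K_i$ or $-w\in K_i$.

By (A6) there is some $e\notin K_i$, and so $-e\in K_i$. For $w\in V$, the set $\{t\in\R: w-te\in K_i\}$ is closed, and it contains every number larger than one of its elements. It is not all of $\R$, for then $e+w/k\in K_i$ for all $k>0$, and so $e\in K_i$. It is not empty, for then $e-w/k\in K_i$ for all $k>0$, with the same result. Hence it has the form $[v_i(w),\infty)$.

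The function $v_i$ is subadditive and positively homogeneous, with $v_i(0)=0$ and $v_i(e)=1$. If $t<v_i(w)$, then $-w+te\in K_i$, so $v_i(-w)\le-t$. Thus $v_i(-w)\le-v_i(w)$, and subadditivity gives equality. So $v_i$ is linear, and $K_i=\{v_i\le0\}$. Fixing $z_0\in Z$ and evaluating $v_i$ at the difference of the point masses on $z$ and $z_0$ turns it into a utility on $Z$. Now \eqref{eq:dev} says that $f\subseteq\NE_v$.

If $f\subseteq\NE_{v'}$, the half-space $\{v_i\le0\}$ of $V$ lies in the half-space $\{v_i'\le0\}$. So $v_i'$ is a positive multiple of $v_i$ on $V$.
\end{proof}

\subsection{The Dichotomy Theorem}

\begin{theorem}[Nash or team]\label{thm:main}
Let $f$ be a coherent norm, with revealed utilities $v_1,\dots,v_n$.
\begin{enumerate}[\upshape(i)]
\item If some two of these utilities do not agree, then $f=\NE_v$.
\item If all agree with one utility $u$, then $\TR_u\subseteq f\subseteq\NE_v$.
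\end{enumerate}
Conversely, $\NE_v$ and $\TR_u$ are coherent for all utilities $v_1,\dots,v_n$ and $u$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:utility}, $f\subseteq\NE_v$. Together with (A1), this means that a unique equilibrium is always a solution. Steps 0--3 prove (i), Step 4 proves (ii), and Step 5 proves the converse.

\medskip\noindent\textbf{Step 0: Every agent has a rival.}
Suppose that not all the utilities agree. Then for each $i$ there is an agent $r(i)\ne i$ whose utility does not agree with $v_i$. On $V$, the functionals $v_i$ and $v_{r(i)}$ are either linearly independent or negative multiples of each other. In both cases there is $e_i\in V$ with
\[
v_i(e_i)>0>v_{r(i)}(e_i).
\]

\medskip\noindent\textbf{Step 1: Fair bets between rivals.}
A \emph{coin} of agent $j$ is a function on her action set that takes exactly two values, one positive and one negative. It is \emph{fair} under a profile if its mean is zero. We denote means by bars. Note that fairness determines the distribution of a coin.

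\begin{claim}\label{cl:bet}
Let $y$ be a coin of $i$ and $s$ a coin of $r(i)$, both fair under $p$. Then $p\in f(c\,y\,s\,e_i)$ for every $c\in\R$.
\end{claim}

\begin{proof}
The case $c=0$ is trivial. Replacing $s$ by $-s$ if necessary, assume $c>0$. By (A2), we may assume that $i$ simply chooses a value of $y$, that $r(i)$ chooses a value of $s$, and that nobody else has a choice. Consider an equilibrium. If $\bar y>0$, the rival chooses the negative value of $s$, and then $i$ chooses the negative value of $y$, a contradiction. The case $\bar y<0$ is symmetric. So $\bar y=0$. Then $i$ uses both values and is indifferent, so $\bar s=0$. The fair profile is therefore the unique equilibrium, and hence a solution.
\end{proof}

\medskip\noindent\textbf{Step 2: Arbitrary interactions.}
This is the main step. Large side bets force the coins to be fair in every solution. Since Claim~\ref{cl:bet} holds for both signs of $c$, the bets can then be cancelled.

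\begin{claim}\label{cl:product}
Let $S\subseteq N$ and $w\in V$. Suppose that either $|S|\ge2$, or $S=\{i\}$ and $v_i(w)=0$. If each $i\in S$ has a coin $y_i$ that is fair under $p$, then $p\in f\bigl(w\prod_{i\in S}y_i\bigr)$.
\end{claim}

\begin{proof}
We build an auxiliary game. For each $i\in S$ there are two variables. Agent $i$ sets $y_i$ to one of the two values of her coin, and agent $r(i)$ sets $s_i\in\{-1,1\}$. An action of an agent is any assignment of values to all the variables she controls. The game is
\[
H=w\prod_{i\in S}y_i+\kappa\sum_{i\in S}y_i\,s_i\,e_i ,
\]
where $\kappa$ is so large that $\kappa\,v_i(e_i)>|v_i(w)|\prod_{j\in S\setminus\{i\}}\max|y_j|$ for all $i\in S$.

Take any $q\in f(H)\subseteq\NE_v(H)$. No term of $H$ contains two variables of the same agent. So, given the others' strategies, each agent's expected utility is affine in her own variables, and she sets each of them optimally. The coefficient of $s_i$ in the utility of $r(i)$ is $\kappa\,\bar y_i\,v_{r(i)}(e_i)$. The coefficient of $y_i$ in the utility of $i$ is
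\begin{equation}\label{eq:coef}
v_i(w)\prod_{j\in S\setminus\{i\}}\bar y_j+\kappa\,\bar s_i\,v_i(e_i).
\end{equation}
If $\bar y_i>0$, then $\bar s_i=-1$. So \eqref{eq:coef} is negative and $\bar y_i<0$, a contradiction. The case $\bar y_i<0$ is symmetric. Hence $\bar y_i=0$ for all $i\in S$. Agent $i$ then uses both values of $y_i$, so \eqref{eq:coef} is zero. Its first term vanishes by the hypothesis on $S$ and $w$. Hence $\bar s_i=0$.

All the variables are thus fair coins under $q$. By Claim~\ref{cl:bet}, $q\in f(-\kappa\,y_i\,s_i\,e_i)$ for each $i\in S$. Adding these games to $H$ and using \eqref{eq:cone}, we get $q\in f(w\prod_{i\in S}y_i)$. By (A2), the fair profile is a solution of the reduced game in which each $i\in S$ chooses only $y_i$ and nobody else has a choice. The profile $p$ has the same image in this reduced game, so a second use of (A2) proves the claim.
\end{proof}

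\medskip\noindent\textbf{Step 3: Every equilibrium is a solution.}
Let $p\in\NE_v(H)$. By \eqref{eq:cone} we may assume that $H(p)=0$. By cloning actions and splitting their probability, we may also assume that each $p_i$ has at least two actions in its support.

For $b_i\in A_i$, let $\chi_{b_i}=\one_{\{b_i\}}-p_i(b_i)$, a function on $A_i$. If $p_i(b_i)>0$, it is a fair coin. If $p_i(b_i)=0$, choose $d_i$ in the support of $p_i$. Then
\[
\chi_{b_i}=\bigl(\one_{\{b_i,d_i\}}-p_i(d_i)\bigr)-\chi_{d_i}
\]
is a difference of two fair coins. Expanding the product in the identity $H(a)=\sum_bH(b)\prod_i\bigl(p_i(b_i)+\chi_{b_i}(a_i)\bigr)$ gives
\begin{equation}\label{eq:expand}
H=\sum_{S\subseteq N}\ \sum_{b_S\in A_S}H(b_S,p_{-S})\prod_{i\in S}\chi_{b_i}.
\end{equation}
By \eqref{eq:cone}, it is enough to show that $p$ is a solution of each term. Write $w=H(b_S,p_{-S})$.
\begin{itemize}
\item If $S=\emptyset$, the term is zero.
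\item If $|S|\ge2$, or if $S=\{i\}$ and $v_i(w)=0$, the term is a sum of games of the form $\pm w\prod_{i\in S}y_i$ with fair coins $y_i$. Claim~\ref{cl:product} applies to each of them.
\item Otherwise $S=\{i\}$ and $v_i(w)\neq0$. Since $p$ is an equilibrium and $H(p)=0$, we have $v_i(w)<0$ and $p_i(b_i)=0$. The term is $w\one_{\{b_i\}}$. After merging clones it is the game $\langle w\rangle_i$, in which $p$ declines. This is a solution because $w\in K_i$.
\end{itemize}
Hence $p\in f(H)$, which proves (i).

\medskip\noindent\textbf{Step 4: Common interests.}
Suppose that all $v_i$ agree with $u$, and choose $e\in V$ with $u(e)=1$. Let $a^*\in A$ maximize $u(H(a))$, and normalize $H(a^*)=0$. For $b\in A\setminus\{a^*\}$ and $\varepsilon>0$, consider the game
\[
a\longmapsto H(b)\one_{\{b\}}(a)-\varepsilon\,\bigl|\{j: a_j\ne a_j^*\}\bigr|\,e .
\]
Pick $i$ with $b_i\ne a_i^*$. Since $u(H(b))\le0$, the action $a_i^*$ is strictly dominant. Once $i$ plays it, $a_j^*$ is the unique best reply of every other agent $j$. So $a^*$ is the unique equilibrium, and hence a solution. By (A5), $a^*\in f(H(b)\one_{\{b\}})$. Summing over $b$ gives $a^*\in f(H)$. With (A2), this shows $\TR_u\subseteq f$ and proves (ii).

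\medskip\noindent\textbf{Step 5: The converse.}
Existence holds for $\NE_v$ because every finite game has a mixed equilibrium \citep{nash1951}, and for $\TR_u$ because a pure maximizer exists. For fixed $p$, each norm is defined by linear inequalities and equalities in $G$ that are unaffected by cloning or by mixing with a constant. This gives (A2)--(A4). These conditions pass to limits, since the support of a limit profile is eventually contained in the supports along the sequence. This gives (A5). Finally, (A6) holds because utilities are nonconstant. \qed

\subsection{Discussion}

\begin{remark}[One dissenter is enough]
Let agents $1$ and $2$ have the same revealed utility. In the Hi-Lo game they obtain utility $2$ if both play Hi, $1$ if both play Lo, and $0$ otherwise. If any third agent has a different utility, then (Lo, Lo) is a solution, even though that agent has no move in this game. More generally, a coherent norm that discards one equilibrium of one game must give all agents the same objective.
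\end{remark}

\begin{remark}[Minimal norms]
Both bounds in (ii) are attained, and there are coherent norms between them. For example, one may require that no coalition of at most $k$ agents can raise $u$. Nested coherent norms have the same revealed utilities, by Lemma~\ref{lem:utility}. So the coherent norms with no coherent proper refinement are exactly the norms $\NE_v$ in which two utilities disagree and the norms $\TR_u$.
\end{remark}

\begin{remark}[Scope]
The axioms are substantive. Maximin play violates (A3), logit equilibrium violates (A2), and $\varepsilon$-equilibrium violates (A4). Berge equilibrium with $n\ge3$ violates (A1) as soon as one agent must choose between two outcomes that two others rank in opposite ways. We return to it in Section~\ref{subsec:support}.
\end{remark}

\section{Which Norms Pay the Altruism Tax}
\label{sec:tax}

From now on $Z=\R^N$.

\subsection{The Tax-Free Norms}

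\begin{definition}[Guardian norm]
A \emph{guardian norm} is a norm $\NE_v$ in which, for some permutation $\pi$ of $N$, each $v_j(z)$ is a strictly increasing function of $z_{\pi(j)}$ alone.
\end{definition}

Let $F^i$ be the dictatorship of agent $i$ over two outcomes. That is, $X=\{x,y\}$, all payoff functions are states, and $F^i(\theta)$ is the set of outcomes that maximize $\theta_i$.

\begin{theorem}[Tax-free norms]\label{thm:tax}
For a coherent norm $f$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $f$ is tax-free.
\item Each of $F^1,\dots,F^n$ is $f$-implementable.
\item $f$ is a guardian norm.
\end{enumerate}
In this case the $f$-implementable rules are exactly the Nash-implementable ones.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Letting $i$ choose the outcome Nash-implements $F^i$.

\smallskip
(b)$\Rightarrow$(c). Let $g^i$ implement $F^i$. Each $g^i$ has both outcomes in its range. Suppose that case (ii) of Theorem~\ref{thm:main} holds, and take a state with $F^1(\theta)=\{x\}$ and $F^2(\theta)=\{y\}$. An outcome that maximizes $u\circ\theta$ is then a solution outcome of both $g^1$ and $g^2$, which is impossible. So $f=\NE_v$.

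Order $Q=\{-1,0,1\}^N$ coordinatewise, and define $\alpha,\beta\colon\Theta\to Q$ by
\[
\alpha_j(\theta)=\sgn\bigl(v_j(\theta(x))-v_j(\theta(y))\bigr),\qquad
\beta_i(\theta)=\sgn\bigl(\theta_i(x)-\theta_i(y)\bigr).
\]
Suppose $\alpha(\theta)\le\alpha(\theta')$. A pure equilibrium of $g^i$ with outcome $x$ at $\theta$ remains one at $\theta'$. So $\beta_i(\theta)\ge0$ implies $\beta_i(\theta')\ge0$. A pure equilibrium with outcome $y$ at $\theta'$ is also one at $\theta$. So $\beta_i(\theta')\le0$ implies $\beta_i(\theta)\le0$. Together these give $\beta(\theta)\le\beta(\theta')$.

Hence $\beta=h\circ\alpha$ for an order-preserving map $h\colon\alpha(\Theta)\to Q$. Since $\beta$ is onto and $Q$ is finite, $\alpha(\Theta)=Q$ and $h$ is a bijection. Some power of $h$ is the identity, so $h^{-1}$ also preserves order.

Such a map permutes the coordinates. Indeed, the elements of $Q$ with exactly one immediate predecessor are those with exactly one coordinate above $-1$. They form $n$ mutually incomparable two-element chains, which $h$ must permute, and every element of $Q$ is determined by those of them that lie weakly below it. So there is a permutation $\pi$ with $\alpha_j=\beta_{\pi(j)}$ for all $j$. This says that
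\[
\sgn\bigl(v_j(z)-v_j(z')\bigr)=\sgn\bigl(z_{\pi(j)}-z'_{\pi(j)}\bigr)\quad\text{for all }z,z'\in\R^N,
\]
and so $f$ is a guardian norm.

\smallskip
(c)$\Rightarrow$(a). Given a mechanism $g$, hand each agent's message space to her guardian. That is, let $M_j'=M_{\pi(j)}$ and $g'(m')=g(m)$, where $m_{\pi(j)}=m_j'$. At every state, $m'$ is a solution of $g'$ under $f$ if and only if $m$ is a Nash equilibrium of $g$ under self-interest. The construction is invertible, which also proves the last assertion.
\end{proof}

A \emph{Prisoner's Dilemma} is a game with sure payoffs in which each agent cooperates or defects, and which has two properties. Whatever the others do, defecting strictly raises one's own payoff and strictly lowers every other payoff. And everyone is better off under full cooperation than under full defection. Call a norm \emph{cooperative} if full cooperation is its only solution in every such game. Call it \emph{anonymous} if renaming the agents, in their action sets and payoff coordinates alike, renames the solutions accordingly.

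\begin{corollary}\label{cor:pd}
A coherent norm is tax-free and cooperative if and only if it is a guardian norm whose permutation has no fixed point. For $n\ge3$, no such norm is anonymous.
\end{corollary}

\begin{proof}
Under a guardian norm, cooperation is strictly dominant for $j$ if $\pi(j)\ne j$, and defection is strictly dominant otherwise. This proves the first statement. Anonymity and the uniqueness of revealed utilities give $\pi(\sigma(j))=\sigma(\pi(j))$ for every permutation $\sigma$. Suppose that $\pi(j)\ne j$ and $n\ge3$. Taking a $\sigma$ that fixes $j$ and moves $\pi(j)$ gives a contradiction.
\end{proof}

For $n=2$, exchanging the two payoffs is anonymous and gives Berge equilibrium. This accounts for the special role of two agents in \citet{savva2026}. For $n\ge3$, any two of the three properties are compatible. Self-interest is tax-free and anonymous. Guardianship around a circle is tax-free and cooperative. The norm $\NE_v$ with $v_i(z)=\sum_{j\ne i}z_j$ is cooperative and anonymous.

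\subsection{The Price of Full Efficiency}

Call a norm \emph{efficient} if there is no game in which some pure profile gives every agent a strictly higher expected payoff than some solution does. Such a norm resolves every social dilemma, including failures of coordination.

\begin{theorem}[Efficient norms]\label{thm:efficient}
A coherent norm $f$ is efficient if and only if there is a nonzero $\lambda\in\R^N_+$ such that, in every game, all solutions maximize the expectation of $\lambda\cdot z$ and all pure maximizers are solutions. The $f$-implementable rules are then exactly the rules
\begin{equation}\label{eq:menu}
F(\theta)=\argmax_{x\in B}\ \lambda\cdot\theta(x),\qquad\emptyset\ne B\subseteq X .
\end{equation}
If all payoff functions are states, such a rule is Nash-implementable only if it is constant or is a dictatorship over $B$. No efficient coherent norm is tax-free.
\end{theorem}

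\begin{proof}
Maximizers of $\lambda\cdot z$ are clearly efficient. Conversely, let $f$ be efficient. For $w\in V$ let $E(w)=\sum_zw(z)\,z$. The map $E\colon V\to\R^N$ is linear and onto. Fix $w_0$ with $E(w_0)=(1,\dots,1)$.

\emph{Utilities are linear.} Efficiency in $\langle w\rangle_i$ shows that $v_i(w)>0$ whenever all coordinates of $E(w)$ are positive. If $E(w)=0$, then $v_i(w_0+tw)>0$ for all real $t$, so $v_i(w)=0$. Hence $v_i(w)=\lambda^i\cdot E(w)$ for some nonzero $\lambda^i\in\R_+^N$. Rescale so that $v_i(w_0)=1$.

\emph{Utilities agree.} Suppose that $\lambda^i\ne\lambda^j$. These vectors are then linearly independent, so $f=\NE_v$ by Theorem~\ref{thm:main}. Choose $w$ with $v_i(w)=-1$ and $v_j(w)=2$. Consider the game in which $i$ may contribute $w$, agent $j$ may contribute $w_0-w$, and the contributions are added. It is an equilibrium for neither to contribute. But if both contribute, the result is $w_0$, which contradicts efficiency. So all $\lambda^i$ equal one vector $\lambda$, and $\TR_u\subseteq f$ for $u(z)=\lambda\cdot z$.

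\emph{Only optima are solutions.} Let $p\in f(H)$ with $H(p)=0$, and suppose that $c=u(H(b))>0$ for some $b\in A$. Apply Lemma~\ref{lem:pure} to each agent, keeping all actions. We get a game $H^*$ that extends $H$ and has a pure solution $a^*\ne b$ with $H^*(a^*)=0$. Let $w=cw_0-H(b)$. As $u(w)=0$, the profile $a^*$ is a team optimum of $w\one_{\{b\}}$, and hence a solution of it. By \eqref{eq:cone}, $a^*$ is a solution of $H^*+w\one_{\{b\}}$. In that game $a^*$ yields $0$ and $b$ yields $cw_0$, contradicting efficiency.

It follows that a mechanism with range $B$ implements \eqref{eq:menu}. If $|B|=1$ this rule is constant, and if only one weight is positive it is a dictatorship over $B$. Otherwise take distinct $x,y\in B$ and distinct $i,j$ with positive weights. Consider the states in which $\theta_i(x)$ and $\theta_j(y)$ are positive and all other payoffs are zero. They induce the same rankings, so they have the same pure Nash equilibria in every mechanism. Yet $F$ is not constant on them, so it is not Nash-implementable. Finally, $f$ is not a guardian norm, since its utilities all agree. By Theorem~\ref{thm:tax} it is not tax-free.
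\end{proof}

\subsection{Norms That May Have No Solution}
\label{subsec:support}

We now leave the axioms and work in the framework of \citet{savva2026}. A state $\theta$ gives each agent a preference ordering $R_i(\theta)$ on the finite set $X$, and message spaces may be infinite. Let $L_i(x,\theta)=\{y: x\,R_i(\theta)\,y\}$.

\begin{definition}[Support norm]
A \emph{support norm} $\D$ assigns to each agent $i$ a family $\D_i$ of coalitions that contains $\emptyset$ and is closed under taking subsets. A profile $m$ is a \emph{$\D$-equilibrium} at $\theta$ if $g(m)\,R_i(\theta)\,g(m_S',m_{-S})$ for all $i$, all $S\in\D_i$ and all $m_S'$.
\end{definition}

In Nash equilibrium $\D_i$ consists of the subsets of $\{i\}$. In Berge equilibrium it consists of the subsets of $N\setminus\{i\}$. Two properties matter.
\begin{itemize}
\item[(P)] Each $\D_i$ contains a coalition that belongs to no other $\D_j$.
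\item[(Q)] No two coalitions in $\bigcup_i\D_i$, equal or distinct, have union $N$.
\end{itemize}
Recall that $F$ is \emph{Maskin monotonic} if $x\in F(\theta')$ whenever $x\in F(\theta)$ and $L_i(x,\theta)\subseteq L_i(x,\theta')$ for all $i$. It is \emph{unanimous} if it selects every outcome that is best for all agents. The \emph{weak Pareto rule} selects each outcome to which no other is strictly preferred by all.

\begin{theorem}[Support norms]\label{thm:support}
Let $n\ge3$. A support norm is tax-free if and only if it satisfies \textup{(P)} and \textup{(Q)}. If either fails, it does not implement the weak Pareto rule for two outcomes and strict preferences. If both hold and no $\D_i$ has a largest member, it implements every Maskin monotonic and unanimous rule.
\end{theorem}

The proof is in the Appendix, along with an exact description of the implementable rules under (P) and (Q). Berge equilibrium satisfies (P) and violates (Q). Its tax therefore comes from the size of the supporting coalitions, and altruism with smaller coalitions can do better than self-interest.

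\begin{example}[A negative tax]
Seat $n\ge5$ agents around a table. Let $\D_i$ consist of $\emptyset$, the singletons $\{j\}$ with $j\ne i$, and the pair of $i$'s two neighbors. Nobody ever acts on her own behalf, and every Berge equilibrium is a $\D$-equilibrium. Full cooperation is the only $\D$-equilibrium of a Prisoner's Dilemma. The $n$ pairs are distinct and two coalitions cover at most four agents, so (P) and (Q) hold. No $\D_i$ has a largest member. Hence this norm implements all Nash-implementable rules and all Maskin monotonic, unanimous rules.

The gain is strict, as a variant of an example of \citet{maskin1999} shows. Let $X=\{a,b,c\}$, with all strict preferences allowed. Let $F$ select agent $1$'s best outcome, and also $c$ whenever $c$ is Pareto optimal and not last for agent $1$. This rule is efficient, monotonic and unanimous. Suppose that a mechanism Nash-implements it. Take an equilibrium $m$ with outcome $c$ at a state where agent $1$ ranks $a,c,b$ in that order and the others rank $c$ first. Agent $1$ cannot induce $a$. If she cannot induce $b$ either, $m$ remains an equilibrium when she ranks $c$ last. If she can, the profile at which she does so is an equilibrium when she ranks $a,b,c$ and the others rank $b$ first. In both cases an equilibrium outcome lies outside $F$. \qed
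\end{example}

It remains to consider Kantian behavior. Here $M_i\subseteq[0,\infty)$, and $g$ need not be symmetric. A profile $m$ is a (multiplicative) \emph{Kantian equilibrium} at $\theta$ if $g(m)\,R_i(\theta)\,g(tm)$ for all $i$ and all $t\ge0$ with $tm\in M$ \citep{roemer2010}.

\begin{proposition}[Kantian implementation]\label{prop:kant}
A SCR $F$ is implementable in Kantian equilibrium if and only if there is a family $\mathcal B$ of nonempty subsets of $X$ such that, for all $\theta$,
\[
F(\theta)=\bigcup_{B\in\mathcal B}\{x\in B: B\subseteq L_i(x,\theta)\text{ for all }i\}.
\]
If all strict preferences are allowed and $|X|\ge2$, no such rule is contained in the weak Pareto rule.
\end{proposition}

\begin{proof}
Given a mechanism, let $B(m)=\{g(tm): t\ge0,\ tm\in M\}$. Then $m$ is an equilibrium exactly when $g(m)$ is best in $B(m)$ for all agents. If $g(tm)$ is best in $B(m)$ for all agents, then $tm$ is an equilibrium, because $B(tm)\subseteq B(m)$. So the formula holds with $\mathcal B=\{B(m): m\in M\}$. Conversely, let $M=(0,\infty)^N$, which is partitioned into infinitely many rays. Let $g$ map each ray onto a member of $\mathcal B$, using every member. This mechanism implements $F$.

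At a state where two agents have opposite strict rankings, only singletons in $\mathcal B$ contribute to $F(\theta)$. So $\mathcal B$ contains a singleton $\{x\}$. Then $x$ is selected at every state, including those where everyone ranks it last.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

A coherent norm is Nash equilibrium for its revealed utilities, unless the whole society shares one objective. Among coherent norms, only guardianship preserves everything that self-interest can implement, and only utilitarian team reasoning is always efficient. If solutions need not exist in every game, altruism organized through small coalitions can implement more than self-interest.

\paragraph{Correlation and other forms of team reasoning.}
The proof of Theorem~\ref{thm:main} uses independent randomization. If the members of a group can correlate their actions, the group can act as a single player against outsiders, and teams smaller than society become possible. We have not classified the norms that arise in that case. Nor do our results cover versions of team reasoning that violate consistency, as those based on gains over a game-dependent benchmark may do.

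\begin{thebibliography}{99}

\bibitem[Bacharach(1999)]{bacharach1999}
Bacharach, M. (1999). Interactive team reasoning: A contribution to the theory of co-operation. \emph{Research in Economics}, 53, 117--147.

\bibitem[Brandl(2026)]{brandl2026}
Brandl, F. (2026). Axioms for correlated equilibrium. arXiv:2607.06282.

\bibitem[Brandl and Brandt(2024)]{brandl2024}
Brandl, F. and Brandt, F. (2024). An axiomatic characterization of Nash equilibrium. \emph{Theoretical Economics}, 19. Preprint version: A robust characterization of Nash equilibrium, arXiv:2307.03079.

\bibitem[Colman(2024)]{colman2024}
Colman, A. M. (2024). Team reasoning cannot be viewed as a payoff transformation. \emph{Economics and Philosophy}, 40.

\bibitem[Colman et~al.(2011)]{colman2011}
Colman, A. M., K\"orner, T. W., Musy, O., and Tazda\"it, T. (2011). Mutual support in games: Some properties of Berge equilibria. \emph{Journal of Mathematical Psychology}, 55, 166--175.

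\bibitem[Duijf(2021)]{duijf2021}
Duijf, H. (2021). Cooperation, fairness and team reasoning. \emph{Economics and Philosophy}, 37.

\bibitem[Fehr and Schmidt(1999)]{fehr1999}
Fehr, E. and Schmidt, K. M. (1999). A theory of fairness, competition, and cooperation. \emph{Quarterly Journal of Economics}, 114, 817--868.

\bibitem[Hammond(1988)]{hammond1988}
Hammond, P. J. (1988). Consequentialist foundations for expected utility. \emph{Theory and Decision}, 25, 25--78.

\bibitem[Harsanyi(1955)]{harsanyi1955}
Harsanyi, J. C. (1955). Cardinal welfare, individualistic ethics, and interpersonal comparisons of utility. \emph{Journal of Political Economy}, 63, 309--321.

\bibitem[Hirt and Maurer(2000)]{hirt2000}
Hirt, M. and Maurer, U. (2000). Player simulation and general adversary structures in perfect multiparty computation. \emph{Journal of Cryptology}, 13, 31--60.

\bibitem[Maskin(1999)]{maskin1999}
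Maskin, E. (1999). Nash equilibrium and welfare optimality. \emph{Review of Economic Studies}, 66, 23--38.

\bibitem[Moore and Repullo(1990)]{moore1990}
Moore, J. and Repullo, R. (1990). Nash implementation: A full characterization. \emph{Econometrica}, 58, 1083--1099.

\bibitem[Nash(1951)]{nash1951}
Nash, J. (1951). Non-cooperative games. \emph{Annals of Mathematics}, 54, 286--295.

\bibitem[Norde et~al.(1996)]{norde1996}
Norde, H., Potters, J., Reijnierse, H., and Vermeulen, D. (1996). Equilibrium selection and consistency. \emph{Games and Economic Behavior}, 12, 219--225.

\bibitem[Peleg and Tijs(1996)]{peleg1996}
Peleg, B. and Tijs, S. (1996). The consistency principle for games in strategic form. \emph{International Journal of Game Theory}, 25, 13--34.

\bibitem[Roemer(2010)]{roemer2010}
Roemer, J. E. (2010). Kantian equilibrium. \emph{Scandinavian Journal of Economics}, 112, 1--24.

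\bibitem[Sandomirskiy et~al.(2025)]{sandomirskiy2025}
Sandomirskiy, F., Sung, P. H., Tamuz, O., and Wincelberg, B. (2025). Monotonicity and bracketing in games. arXiv:2502.11243.

\bibitem[Savva et~al.(2026)]{savva2026}
Savva, F., Lombardi, M., and Jain, R. (2026). The paradox of strategic altruism. arXiv:2608.24774.

\bibitem[Schouten et~al.(2019)]{schouten2019}
Schouten, J., Borm, P., and Hendrickx, R. (2019). Unilateral support equilibria. \emph{Journal of Mathematical Psychology}, 93.

\bibitem[Sprumont(2000)]{sprumont2000}
Sprumont, Y. (2000). On the testable implications of collective choice theories. \emph{Journal of Economic Theory}, 93, 205--232.

\bibitem[Sugden(1993)]{sugden1993}
Sugden, R. (1993). Thinking as a team: Towards an explanation of nonselfish behavior. \emph{Social Philosophy and Policy}, 10, 69--89.

\bibitem[von Neumann and Morgenstern(1947)]{vnm1947}
von Neumann, J. and Morgenstern, O. (1947). \emph{Theory of Games and Economic Behavior}, 2nd edition. Princeton University Press.

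\end{thebibliography}

\appendix

\section{Characterization of Implementation under Support Norms and Proof of Theorem~\ref{thm:support}}

\subsection*{Condition $\mu_J$}

\begin{definition}
Let $J\subseteq N$. A SCR $F$ satisfies \emph{Condition $\mu_J$} if there are a set $B\subseteq X$ and, for all $i$, $\theta$ and $x\in F(\theta)$, sets $C_i(x,\theta)$ with $x\in C_i(x,\theta)\subseteq B\cap L_i(x,\theta)$, such that for every $\theta'$:
\begin{enumerate}[\upshape(i)]
\item if $C_i(x,\theta)\subseteq L_i(x,\theta')$ for all $i$, then $x\in F(\theta')$;
\item if $i\in J$, $y\in C_i(x,\theta)\subseteq L_i(y,\theta')$ and $B\subseteq L_j(y,\theta')$ for all $j\ne i$, then $y\in F(\theta')$;
\item if $y\in B\subseteq L_i(y,\theta')$ for all $i$, then $y\in F(\theta')$.
\end{enumerate}
\end{definition}

For $J=N$ this is Condition $\mu$ of \citet{moore1990}.

\subsection*{Characterization}

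\begin{lemma}\label{lem:mu}
Let $\D$ satisfy \textup{(P)} and \textup{(Q)}, and let $J$ be the set of agents $i$ for whom $\D_i$ has a largest member under inclusion. Then $F$ is $\D$-implementable if and only if it satisfies Condition $\mu_J$.
\end{lemma}

\begin{proof}
For a mechanism $g$, let $O_i(m)$ be the set of outcomes that coalitions in $\D_i$ can induce from $m$. So $m$ is an equilibrium at $\theta$ exactly when $O_i(m)\subseteq L_i(g(m),\theta)$ for all $i$.

\medskip\noindent\textbf{(Only if.)}
Let $B=g(M)$. For $x\in F(\theta)$, choose an equilibrium $m$ at $\theta$ with outcome $x$, and let $C_i(x,\theta)=O_i(m)$. Under the hypothesis of (i), $m$ is an equilibrium at $\theta'$. Under that of (iii), so is any profile with outcome $y$. Under that of (ii), we have $y=g(m')$, where $m'$ differs from $m$ only within the largest member of $\D_i$. Then $O_i(m')=O_i(m)$, and so $m'$ is an equilibrium at $\theta'$.

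\medskip\noindent\textbf{(If.)}
Write $\D^*=\bigcup_i\D_i$. For each $i$, enlarge the coalition given by (P) to a maximal member $S_i$ of $\D_i$. Since the families are closed under subsets, $S_i$ belongs to no other $\D_j$, is nonempty, and is maximal in $\D^*$. In particular, $S_i\not\subseteq S_j$ for $i\ne j$.

\medskip\noindent\textbf{The mechanism.}
Each agent announces a pair $(x,\theta)$ with $x\in F(\theta)$, a proposal in $B$, and a nonnegative integer. Let $y^*$ be the proposal of the agent with the highest integer, with ties going to the lowest index. An agent \emph{dissents} from a pair if she announces another pair or a positive integer. A pair is an \emph{anchor} if its set of dissenters belongs to $\D^*$. Every agent dissents from at least one of any two distinct pairs. So, by (Q), there is at most one anchor.
\begin{enumerate}
\item Suppose $(x,\theta)$ is the anchor and $D$ is its set of dissenters. The outcome is $y^*$ if $D=S_i$ and $y^*\in C_i(x,\theta)$ for some $i$. Otherwise it is $x$.
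\item If there is no anchor, the outcome is $y^*$.
\end{enumerate}
All outcomes lie in $B$.

\medskip\noindent\textbf{Existence.}
Let $x\in F(\theta)$, and let everyone announce $(x,\theta)$ with the integer $0$. The outcome is $x$. After a deviation by $S\in\D_i$, the dissenters form a subset of $S$, so the anchor is unchanged. This subset cannot be $S_j$ for any $j\ne i$. So the new outcome lies in $C_i(x,\theta)\subseteq L_i(x,\theta)$, and the profile is an equilibrium at $\theta$.

\medskip\noindent\textbf{Uniqueness.}
Let $m$ be an equilibrium at $\theta'$. Any nonempty coalition $S$ can \emph{bid} for any $y\in B$ by proposing $y$ with an integer above all those in $m$. This makes $y^*=y$ and adds $S$ to the dissenters from every pair, so it creates no new anchor.

If $m$ has no anchor, bids by $S_i$ show that $O_i(m)=B$ for all $i$. Then $g(m)\in F(\theta')$ by (iii).

Suppose that $m$ has the anchor $(x,\theta)$, with dissenters $D$. If $D\subseteq S_i$, bids by $S_i$ induce every outcome in $C_i(x,\theta)$. If not, $D\cup S_i\notin\D^*$, so these bids remove the anchor and induce every outcome in $B$. Thus $C_i(x,\theta)\subseteq O_i(m)$ for all $i$. If $g(m)=x$, then $x\in F(\theta')$ by (i).

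If $g(m)\ne x$, then $D=S_i$ and $g(m)\in C_i(x,\theta)$ for some $i$. For $j\ne i$ we have $D\not\subseteq S_j$, so $O_j(m)=B$. If $i\in J$, then $g(m)\in F(\theta')$ by (ii). If $i\notin J$, some $S\in\D_i$ is not contained in $S_i$. Bids by $S$ remove the anchor, so $O_i(m)=B$ as well, and $g(m)\in F(\theta')$ by (iii).
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:support}}

For $n\ge3$, Nash equilibrium satisfies (P) and (Q) with $J=N$. So Nash implementability is equivalent to Condition $\mu_N$, which implies Condition $\mu_J$ for every $J$. By Lemma~\ref{lem:mu}, every support norm satisfying (P) and (Q) is therefore tax-free. A Maskin monotonic and unanimous rule satisfies Condition $\mu_\emptyset$ with $B=X$ and $C_i=L_i$, which proves the last assertion of the theorem. The weak Pareto rule satisfies Condition $\mu_N$ with these same sets, so it is Nash-implementable.

It remains to derive (P) and (Q) from a mechanism that $\D$-implements the weak Pareto rule for $X=\{x,y\}$ and strict preferences.

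Suppose that (P) fails for $i$. Take an equilibrium $m$ with outcome $x$ at the state where only $i$ prefers $x$. Then $O_j(m)=\{x\}$ for all $j\ne i$. Since $\D_i\subseteq\bigcup_{j\ne i}\D_j$, also $O_i(m)=\{x\}$. So $m$ remains an equilibrium when everyone prefers $y$, a contradiction.

Suppose that $S\in\D_i$ and $T\in\D_j$ have union $N$, where possibly $i=j$. Take an equilibrium $m$ with outcome $x$ at the state where only $i$ prefers $y$. Take an equilibrium $m'$ with outcome $y$ at the state where only $j$ prefers $x$. Then $O_i(m)=\{x\}$ and $O_j(m')=\{y\}$. The profile $(m'_S,m_{-S})$ differs from $m$ only within $S$, and from $m'$ only within $T$. Its outcome is thus both $x$ and $y$, a contradiction. \qed

\end{document}
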